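\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\Af}{A_{\mathrm{free}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title[Self-adjoint Dirac operators on domains]{Self-adjoint Dirac operators on domains\\ by reflection and the Kato--Rellich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Holzmann and Mas proved that the Dirac operator on a $C^2$ domain in $\R^3$, with a non-critical boundary coefficient of H\"older order $a>1/2$, is self-adjoint on $H^1$ and satisfies a Krein resolvent formula. We give a short elementary proof. Locally, one change of unknown turns the operator into a small symmetric perturbation of a half-space operator, which is self-adjoint by reflection. Self-adjointness of the MIT bag operator is a special case and is not assumed. The proof works for $C^{1,a}$ boundaries. We also recover the spectral consequences of the theorem and show that it fails for $a=1/2$.
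\end{abstract}

\maketitle

\section{Introduction}

Fix $m>0$ and $a\in(\frac12,1]$. Let $\Omega\subset\R^3$ be a bounded or unbounded open set with compact boundary $\Sigma$ of class $C^{1,a}$; that is, $\Omega$ is locally the region below a $C^{1,a}$ graph. This includes $C^2$ boundaries. Let $\nu$ be the outer unit normal and $\tau$ the trace on $\Sigma$. With the Pauli matrices $\sigma_j$, put
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
D_0=-i\alpha\cdot\nabla,\qquad D=D_0+m\beta .
\]
We omit the target space $\C^4$ from the notation. Unlabelled norms are $L^2$ norms, and inner products are linear in the first entry. The matrices $P_\pm=\frac12(I\pm i\beta\,\alpha\cdot\nu)$ are complementary orthogonal projections with $P_+\beta=\beta P_-$. Set
\[
\Gamma_0=P_+\tau,\qquad \Gamma_1=P_+\beta\tau,\qquad
\G=P_+L^2(\Sigma),\qquad \G^{1/2}=P_+H^{1/2}(\Sigma).
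\]
Let $p,q\in C^{0,a}(\Sigma)$ be real, with $p^2\ne q^2$ at every point, and let $\Gamma=p\Gamma_0-q\Gamma_1$. The operators $A$ and $T$ in $L^2(\Omega)$ act as $D$ on
\[
\dom A=\{f\in H^1(\Omega):\Gamma f=0\},\qquad
\dom T=\{f\in H^1(\Omega):\Gamma_0f=0\}.
\]
The operators $A_\vartheta$ and $A_{[\omega]}$ of \cite{BHM} are the cases $(p,q)=(\vartheta,1)$ and $(1,\omega)$. The MIT bag operator $T$ is the case $(1,0)$. Put $N_\lambda=\{f\in H^1(\Omega):Df=\lambda f\}$.

Let $\Af$ be $D$ on $H^1(\R^3)$. Its spectrum is $I_m=(-\infty,-m]\cup[m,\infty)$. For $\lambda\notin I_m$ let $G_\lambda$ be the convolution kernel of $(\Af-\lambda)^{-1}$. For $\varphi\in H^{1/2}(\Sigma)$ let $\Phi_\lambda\varphi=G_\lambda*(\varphi\delta_\Sigma)$, and let $\mathcal C_\lambda\varphi$ be the mean of the two one-sided traces of $\Phi_\lambda\varphi$ on $\Sigma$. We show in Section~\ref{s:krein} that these traces exist. In \cite{BHM}, $\mathcal C_\lambda\varphi(x)$ is written as $\mathrm{p.v.}\int_\Sigma G_\lambda(x-y)\varphi(y)\,dS(y)$. That the two agree is the classical Plemelj formula (see \cite[Lemma 3.3]{AMV}, and \cite[Section 3]{BKMP} for Lipschitz boundaries). We use it only to match notation.

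\begin{theorem}\label{main}
\textup{(a)} $A$ is self-adjoint. In particular, so is $T$.

\textup{(b)} For $\lambda\in\rho(T)$ the map $\Gamma_0:N_\lambda\to\G^{1/2}$ is an isomorphism. Let $\gamma(\lambda)$ be its inverse and $M(\lambda)=\Gamma_1\gamma(\lambda)$. Then $\gamma(\lambda)$ extends to a bounded operator $\G\to L^2(\Omega)$. For $\lambda\in\rho(A)\cap\rho(T)$ the operator $p-qM(\lambda)$ is an isomorphism of $\G^{1/2}$, and
\[
(A-\lambda)^{-1}=(T-\lambda)^{-1}+\gamma(\lambda)\bigl(p-qM(\lambda)\bigr)^{-1}q\,\gamma(\bar\lambda)^* .
\]

\textup{(c)} If $\lambda\notin I_m$, then $\lambda\in\rho(T)$, the operator $\frac12\beta+\mathcal C_\lambda$ is an isomorphism of $H^{1/2}(\Sigma)$, and for $\psi\in\G^{1/2}$
\[
\gamma(\lambda)\psi=\bigl(\Phi_\lambda(\tfrac12\beta+\mathcal C_\lambda)^{-1}\psi\bigr)\big|_\Omega,\qquad
M(\lambda)\psi=-P_+(\tfrac12\beta+\mathcal C_\lambda)^{-1}\psi .
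\]
\end{theorem}

\subsection*{Known results}
For $C^2$ boundaries this is the main theorem of Behrndt, Holzmann and Mas \cite[Theorems 5.3 and 5.9]{BHM}, with $\gamma$ and $M$ as in their Proposition 4.2. Their proof starts from the self-adjointness of $T$, which Ourmi\`eres-Bonafos and Vega \cite{OV} obtained with Calder\'on projectors. It then uses layer potentials on $H^{\pm1/2}(\Sigma)$, the smoothing properties of $\mathcal C_\lambda^2-\frac14$ and $\mathcal C_\lambda\beta+\beta\mathcal C_\lambda$, an estimate for the commutator $[\mathcal C_\lambda,\vartheta]$, and the Fredholm alternative.

For smooth data, (a) follows from the theory of elliptic boundary problems \cite{BB,GUV}. Rabinovich \cite{R} treats $C^2$ boundaries by parameter-dependent Lopatinsky--Shapiro theory. That preprint allows merely continuous coefficients, but Proposition~\ref{sharp} shows that more regularity is needed.

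The simplest argument we know is that of Duran and Pankrashkin \cite{DP}. They reduce \emph{constant} coefficients to the MIT bag case by a congruence with the matrix $e^{t\beta/2}$, a device implicit in \cite{PV}. They take the MIT bag case as known and do not treat variable coefficients. Constant coefficients have also been treated on rougher domains. See \cite{Ben} for $C^{1,a}$ domains, \cite{P} for convex domains, and \cite{Ben,BHSS,BKMP} for Lipschitz domains, where $H^1$ is replaced by $H^{1/2}$.

\subsection*{What is new}
We use a congruence with a \emph{variable} matrix, which absorbs the coefficient and the normal at once. This compares $A$ locally with the MIT bag operator on a half-space, and that operator is handled by reflection, as in \cite{ALTR}. The only estimate needed comes from the integrability of $|t|^{2a-2}$ at $t=0$. The proof of (a) uses no integral operators on $\Sigma$, no traces of functions outside $H^1$, no compact operators and no theory of elliptic boundary problems. We also reverse the order of \cite{BHM}: the invertibility statements in (b) and (c) are deduced from (a) by linear algebra.

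We use the following textbook facts.
\begin{itemize}
\item By the Fourier transform, $D_0$ is self-adjoint on $H^1(\R^3)$, and $\|D_0f\|=\|\nabla f\|$ there.
\item If the boundary is compact and Lipschitz, or is a Lipschitz graph, then $\tau:H^1(\Omega)\to H^{1/2}(\Sigma)$ is bounded and onto, with kernel $H^1_0(\Omega)$ \cite[Chapter 3]{McL}. The divergence theorem gives
\begin{equation}\label{green}
(D_0f,g)-(f,D_0g)=(-i\alpha\cdot\nu\,\tau f,\tau g)_\Sigma,\qquad f,g\in H^1(\Omega).
\end{equation}
\item (Kato--Rellich \cite[Theorem V.4.3]{K}.) If $S$ is self-adjoint, $V$ is symmetric on $\dom S$, and $\|Vf\|\le\theta\|Sf\|+C\|f\|$ with $\theta<1$, then $S+V$ is self-adjoint on $\dom S$.
\end{itemize}

Sections~\ref{s:sa} and~\ref{s:krein} contain the whole proof of Theorem~\ref{main}. Section~\ref{s:more} is a supplement. It recovers the spectral results of \cite{BHM} on $A_\vartheta$, without the extra boundary smoothness assumed there for the Schatten estimates, and it shows that $a>\frac12$ is sharp.

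\section{Self-adjointness}\label{s:sa}

Since $m\beta$ is bounded and symmetric, we replace $D$ by $D_0$ in this section. Write $f=(u,v)$ with $u,v$ valued in $\C^2$, so that $D_0f=-i(\sigma\cdot\nabla v,\ \sigma\cdot\nabla u)$. On $\Sigma$ we have $P_+f=\frac12(w,-i\sigma\cdot\nu\,w)$ with $w=u+i\sigma\cdot\nu\,v$. So $\Gamma f=0$ reads $p(u+i\sigma\cdot\nu\,v)=q(u-i\sigma\cdot\nu\,v)$, that is,
\begin{equation}\label{bc}
v=i\kappa\,(\sigma\cdot\nu)\,u\quad\text{on the boundary},
\end{equation}
where $\kappa=(p-q)/(p+q)$ is real, $a$-H\"older and nowhere zero.

If $f=(u,v)$ and $f'=(u',v')$ satisfy \eqref{bc}, then $\langle\alpha\cdot\nu f,f'\rangle=i\kappa\langle u,u'\rangle-i\kappa\langle u,u'\rangle=0$ on the boundary. By \eqref{green}, $D_0$ with the condition \eqref{bc} is symmetric for every real $\kappa$.

Let $\Hh=\{(y,t)\in\R^2\times\R:t<0\}$. Let $A_0$ be $D_0$ on the functions in $H^1(\Hh)$ with $v=i\sigma_3u$ at $t=0$.

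\begin{lemma}[Reflection]\label{flat}
$A_0$ is self-adjoint, and $\|A_0f\|=\|\nabla f\|$ on $\dom A_0$.
\end{lemma}

\begin{proof}
The boundary condition is $Qf=f$, where $Q=-i\beta\alpha_3$. This Hermitian involution commutes with $\alpha_1,\alpha_2$ and anticommutes with $\alpha_3$. Hence $(Uf)(y,t)=Qf(y,-t)$ is a unitary involution of $L^2(\R^3)$ that preserves $H^1(\R^3)$ and commutes with $D_0$. So the part of $D_0$ in $\ker(U-I)$ is self-adjoint.

Restriction to $\Hh$ maps $\ker(U-I)$ onto $L^2(\Hh)$ and halves $\|f\|^2$. A function $f=Uf$ lies in $H^1(\R^3)$ exactly when its restriction lies in $H^1(\Hh)$ and its two traces $\tau f$ and $Q\tau f$ agree. So this part of $D_0$ is unitarily equivalent to $A_0$. Restriction also halves $\|D_0f\|^2$ and $\|\nabla f\|^2$, which are equal on $\R^3$.
\end{proof}

Next we use the classical extension by mollification. Fix $\eta\in C_c^\infty(\R^2)$, supported in the unit disc, with $\eta\ge0$ and $\int\eta=1$.

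\begin{lemma}[Extension]\label{ext}
Let $b$ be a bounded $a$-H\"older matrix function on $\R^2$, and put $B(y,t)=\int\eta(z)\,b(y+tz)\,dz$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{small}
\bigl\||\nabla B|\,f\bigr\|\le\varepsilon\|\nabla f\|+C_\varepsilon\|f\|,\qquad f\in H^1(\Hh).
\end{equation}
Multiplication by $B$ is bounded on $H^1(\Hh)$, and $\tau(Bf)=b\,\tau f$.
\end{lemma}

\begin{proof}
Write $B(y,t)=\int t^{-2}\eta((z-y)/t)\,b(z)\,dz$. Each first derivative of this kernel in $(y,t)$ is $O(|t|^{-3})$, is supported in $|z-y|\le|t|$, and has $z$-integral zero. After differentiating we may therefore replace $b(z)$ by $b(z)-b(y)$, which gives $|\nabla B|\le C|t|^{a-1}$.

The fundamental theorem of calculus gives $\int_{\R^2}|f(y,t)|^2dy\le2\|f\|\,\|\partial_tf\|$ for every $t$. Treating $|t|<1$ and $|t|\ge1$ separately, we get
\[
\int_\Hh|t|^{2a-2}|f|^2\le\frac{2}{2a-1}\|f\|\,\|\partial_tf\|+\|f\|^2 .
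\]
This proves \eqref{small}, and boundedness on $H^1(\Hh)$ follows from the product rule. Finally, $B$ is continuous on $\overline\Hh$ and $B(y,0)=b(y)$. So the trace identity holds for $f\in C_c^\infty(\overline\Hh)$, and by density for all $f$.
\end{proof}

\begin{lemma}[Congruence]\label{graph}
For each real $c\ne0$ there is $\delta>0$ with the following property. Let $\phi\in C^1(\R^2)$ and $\kappa$ be real functions on $\R^2$ such that $\nabla\phi$ and $\kappa$ are $a$-H\"older and $|\nabla\phi|+|\kappa-c|\le\delta$. Let $A'$ be $D_0$ on the $H^1$ functions on $\Omega'=\{(y,x_3):x_3<\phi(y)\}$ that satisfy \eqref{bc}. Then $A'$ is self-adjoint.
\end{lemma}

The H\"older seminorms are not required to be small.

\begin{proof}
Let $\delta\le1$. Below, $C$ depends only on $c$. The normal is $\nu=(-\nabla\phi,1)/\sqrt{1+|\nabla\phi|^2}$. Put
\[
b=\kappa\,(\sigma\cdot\nu)\,\sigma_3 ,
\]
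and let $B$ be its extension from Lemma~\ref{ext}. We have $|b-cI|\le C\delta$, hence $|B-cI|\le C\delta$. So for small $\delta$ the inverse $B^{-1}$ is bounded and $|\nabla(B^{-1})|\le C|\nabla B|$. By \eqref{small}, multiplication by $B^{-1}$ is also bounded on $H^1(\Hh)$.

The shear $\Psi(y,x_3)=(y,x_3-\phi(y))$ is a volume-preserving bi-Lipschitz map of $\Omega'$ onto $\Hh$. Thus
\[
J(u,v)=(u,Bv)\circ\Psi
\]
is an isomorphism $L^2(\Hh)\to L^2(\Omega')$ and $H^1(\Hh)\to H^1(\Omega')$. Since $v=i\sigma_3u$ is equivalent to $bv=i\kappa(\sigma\cdot\nu)u$, it maps $\dom A_0$ onto $\dom A'$. So $J^*A'J$, with the adjoint taken in $L^2$, is a symmetric operator with domain $\dom A_0$.

Put $Z=\sigma\cdot\nabla-(\sigma_1\partial_1\phi+\sigma_2\partial_2\phi)\,\partial_t$. The chain rule gives
\[
J^*A'J(u,v)=-i\bigl(Z(Bv),\ B^*Zu\bigr),\qquad\text{whereas}\qquad
cA_0(u,v)=-i\bigl(c\,\sigma\cdot\nabla v,\ c\,\sigma\cdot\nabla u\bigr).
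\]
The first-order coefficients differ by at most $C\delta$, and the zero-order coefficient is bounded by $C|\nabla B|$. Choose $\delta$ with $C\delta\le|c|/4$, and then $\varepsilon$ in \eqref{small} with $C\varepsilon\le|c|/4$. By Lemma~\ref{flat},
\[
\|(J^*A'J-cA_0)f\|\le C\delta\|\nabla f\|+C\bigl\||\nabla B|f\bigr\|
\le\tfrac12\|cA_0f\|+CC_\varepsilon\|f\| .
\]
By Kato--Rellich, $J^*A'J$ is self-adjoint. As $J$ is bounded and boundedly invertible, $(J^*A'J)^*=J^*A'^*J$. Hence $A'^*=A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Fix $x_0\in\Sigma$ and put $c=\kappa(x_0)$. Take $x_0$ as origin, with an orthonormal frame $e_1,e_2,e_3=\nu(x_0)$. This replaces $\sigma_j$ by $\sigma\cdot e_j$. The lemmas still apply, because they use only that the $\sigma_j$ are anticommuting Hermitian involutions.

Near $0$ we have $\Omega=\{x_3<\phi(y)\}$ with $\phi(0)=0$ and $\nabla\phi(0)=0$, and we regard $\kappa$ as a function of $y$. Take a real $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near $0$. Since $\phi(y)=o(|y|)$, the functions $\zeta(y/r)\phi(y)$ and $c+\zeta(y/r)(\kappa(y)-c)$ satisfy the hypotheses of Lemma~\ref{graph} for small $r$. So in some ball $W$ around $x_0$, the set $\Omega$ and the boundary condition agree with those of a self-adjoint operator $A'$.

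Let $f\in\dom A^*$ and let $\chi\in C_c^\infty(W)$ be real. For $g\in\dom A'$ we have $\chi g\in\dom A$, and therefore
\[
|(\chi f,A'g)|=\bigl|(A^*f,\chi g)+(f,i(\alpha\cdot\nabla\chi)g)\bigr|\le C_{f,\chi}\|g\| .
\]
Thus $\chi f\in\dom A'^*=\dom A'$. Since $\chi f$ is supported in $W$, it lies in $\dom A$.

Choose finitely many such functions $\chi_j$ with sum $1$ near $\Sigma$, and put $\chi_0=1-\sum\chi_j$. The same inequality, with $\chi=\chi_0$ and with $D_0$ on $H^1(\R^3)$ in place of $A'$, shows that $\chi_0f\in H^1$. This function vanishes near $\Sigma$, so it also lies in $\dom A$. Hence $f\in\dom A$, and the symmetric operator $A$ is self-adjoint.
\end{proof}

\section{The resolvent formula}\label{s:krein}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
By Lemma~\ref{ext} in local charts, multiplication by an $a$-H\"older function is bounded on the trace space $H^{1/2}(\Sigma)$. So $\G^{1/2}$ is closed in $H^{1/2}(\Sigma)$, and $\Gamma_0,\Gamma_1,\Gamma$ are bounded from $H^1(\Omega)$ to $\G^{1/2}$. The map $\Gamma$ is onto: if $\varphi\in\G^{1/2}$ and $\tau w=(\varphi+\beta\varphi)/(p-q)$, then $\Gamma w=\varphi$.

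For $\lambda\in\rho(A)$ and $w\in H^1(\Omega)$, the function $w-(A-\lambda)^{-1}(D-\lambda)w$ lies in $N_\lambda$ and has the same image under $\Gamma$ as $w$. Also $N_\lambda\cap\ker\Gamma=\{0\}$. So $\Gamma:N_\lambda\to\G^{1/2}$ is an isomorphism, and its inverse $\gamma_A(\lambda)$ satisfies
\begin{equation}\label{proj}
\gamma_A(\lambda)\Gamma w=w-(A-\lambda)^{-1}(D-\lambda)w .
\end{equation}
The case $A=T$ gives $\gamma(\lambda)$. For $\lambda\in\rho(A)\cap\rho(T)$, the operator $p-qM(\lambda)=\Gamma\gamma(\lambda)$ is then a composition of two isomorphisms.

Since $P_+\beta-\beta P_+=-i\alpha\cdot\nu$ and $P_+\beta P_+=0$, we have $-i\alpha\cdot\nu=P_+(P_+\beta)-(P_+\beta)^*P_+$. So \eqref{green} becomes
\begin{equation}\label{green2}
(Df,g)-(f,Dg)=(\Gamma_1f,\Gamma_0g)_\Sigma-(\Gamma_0f,\Gamma_1g)_\Sigma .
\end{equation}
Write $R=(A-\lambda)^{-1}$ and $R_0=(T-\lambda)^{-1}$. Taking $f=R_0h$ and $g=\gamma(\bar\lambda)\varphi$ gives $(h,\gamma(\bar\lambda)\varphi)=(\Gamma_1R_0h,\varphi)_\Sigma$. Hence $\gamma(\bar\lambda)$ is bounded for the $L^2$ norms, and $\gamma(\bar\lambda)^*=\Gamma_1R_0$.

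Finally, $w=Rh-R_0h$ lies in $N_\lambda$, so $w=\gamma(\lambda)\Gamma_0w$ and
\[
\bigl(p-qM(\lambda)\bigr)\Gamma_0w=\Gamma w=q\,\Gamma_1R_0h=q\,\gamma(\bar\lambda)^*h .
\]
Solving for $\Gamma_0w$ gives the resolvent formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(c)}]
Expanding the square and using \eqref{green} with $g=\beta f$ gives
\begin{equation}\label{square}
\|Df\|^2=\|D_0f\|^2+m^2\|f\|^2+m\|P_-\tau f\|^2-m\|P_+\tau f\|^2,\qquad f\in H^1(\Omega).
\end{equation}
Thus $\|Tf\|\ge m\|f\|$, and every $\lambda\notin I_m$ lies in $\rho(T)$. All of this applies also to $\R^3\setminus\overline\Omega$, with $P_+$ and $P_-$ exchanged.

For $F\in H^1(\R^3\setminus\Sigma)$, let $F_+$ and $F_-$ be the traces from $\Omega$ and from its complement. Let $\mathcal N$ be the space of such $F$ with $DF=\lambda F$ off $\Sigma$. By (b) on both sides of $\Sigma$,
\begin{equation}\label{iso}
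F\mapsto P_+F_++P_-F_-\quad\text{is an isomorphism }\mathcal N\to H^{1/2}(\Sigma).
\end{equation}

The jump $F\mapsto\varphi=i\alpha\cdot\nu\,(F_+-F_-)$ is another isomorphism $\mathcal N\to H^{1/2}(\Sigma)$. Indeed, it maps $H^1(\R^3\setminus\Sigma)$ onto $H^{1/2}(\Sigma)$ with kernel $\dom\Af$, so the argument for \eqref{proj} applies. For $F\in\mathcal N$, \eqref{green} gives $(D-\lambda)F=\varphi\delta_\Sigma$ as tempered distributions, so $F=\Phi_\lambda\varphi$. Thus $\Phi_\lambda$ is the inverse of the jump. In particular, $\mathcal C_\lambda$ is well defined.

Put $\psi=(\frac12\beta+\mathcal C_\lambda)\varphi$. The traces of $F=\Phi_\lambda\varphi$ are
\[
F_\pm=\mathcal C_\lambda\varphi\mp\tfrac i2\,\alpha\cdot\nu\,\varphi=\psi-\beta P_\pm\varphi .
\]
Since $P_\pm\beta P_\pm=0$, we get $\psi=P_+F_++P_-F_-$. So $\frac12\beta+\mathcal C_\lambda$ is the composition of the isomorphisms $\Phi_\lambda$ and \eqref{iso}. If $\psi\in\G^{1/2}$, then $P_+F_+=\psi$. Hence $\gamma(\lambda)\psi=F|_\Omega$ and $M(\lambda)\psi=P_+\beta F_+=-P_+\varphi$.
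\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Supplement: spectral consequences and sharpness}\label{s:more}

The next statement contains \cite[Theorem 5.4, Proposition 5.5, Theorem 5.7]{BHM} and the trace formula of \cite[Corollary 5.8]{BHM}. There, (iii) is proved for boundaries of class $C^{\max(2,l)}$. Here the boundary is $C^{1,a}$ for all $l$.

\begin{corollary}
Let $A=A_\vartheta$, that is, $(p,q)=(\vartheta,1)$.

\textup{(i)} If $\Omega$ is bounded, $A$ has discrete spectrum. If $\Omega$ is unbounded, the essential spectrum of $A$ is $I_m$, and the spectral subspace of $[-m,m]$ is finite-dimensional.

\textup{(ii)} For $\lambda\in\rho(T)$ we have $\ker(A-\lambda)=\gamma(\lambda)\ker(\vartheta-M(\lambda))$. An arbitrary $\lambda\in\R$ is an eigenvalue of $A$ if and only if $\lim_{\varepsilon\downarrow0}i\varepsilon(\vartheta-M(\lambda+i\varepsilon))^{-1}\varphi\ne0$ for some $\varphi\in\G^{1/2}$.

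\textup{(iii)} For $\lambda\notin\R$ and $l\in\mathbb N$, the singular values of $(A-\lambda)^{-l}-(T-\lambda)^{-l}$ satisfy $s_n=O(n^{-l/2})$. With $M'(\lambda)$ extended by continuity to a map $\G\to\G^{1/2}$,
\[
\tr\bigl[(A-\lambda)^{-3}-(T-\lambda)^{-3}\bigr]=\frac12\tr\frac{d^2}{d\lambda^2}\bigl[(\vartheta-M(\lambda))^{-1}M'(\lambda)\bigr].
\]
\end{corollary}

As in \cite{BHM}, the trace class property for $l=3$ implies that the wave operators for $\{A,T\}$ exist and are complete \cite[Chapter 0, Theorem 8.2]{Y}.

\begin{proof}
(i) By the open mapping theorem, the graph norm of $A$ is equivalent to the $H^1$ norm. For bounded $\Omega$, apply Rellich's theorem. Now let $\Omega$ be unbounded. Compactly supported approximate eigenfunctions of $\Af$, translated to infinity, show that $I_m$ lies in the essential spectrum.

It remains to show that the spectral subspace $E$ of $[-m,m]$ is finite-dimensional. For $f\in E$, \eqref{square} gives $\|D_0f\|^2\le m\|\tau f\|^2$. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $\Sigma$, and let $K$ be the intersection of $\Omega$ with an open ball containing the support of $\chi$. Since $\chi f\in\dom A$ and $(1-\chi)f\in H^1(\R^3)$,
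\[
\|\nabla f\|+\|f\|_{L^2(K)}\le C\bigl(\|D_0f\|+\|f\|_{L^2(K)}\bigr)\le C'\bigl(\|\tau f\|+\|f\|_{L^2(K)}\bigr).
\]
The left side is a norm on $E$. The maps from $H^1(K)$ to $L^2(\Sigma)$ and $L^2(K)$ are compact, so the unit ball of this norm is totally bounded. Hence $\dim E<\infty$.

(ii) The first claim follows from $\Gamma\gamma(\lambda)=\vartheta-M(\lambda)$. For the second, let $E_\lambda$ be the orthogonal projection onto $\ker(A-\lambda)$. By the spectral theorem, $-i\varepsilon(A-\lambda-i\varepsilon)^{-1}h\to E_\lambda h$ in the graph norm for every $h\in L^2(\Omega)$. Write $\varphi=\Gamma w$. Since $(\vartheta-M)^{-1}=\Gamma_0\gamma_A$, \eqref{proj} shows that the limit in question equals $\Gamma_0E_\lambda(D-\lambda)w$. It vanishes if $\lambda$ is not an eigenvalue.

Every eigenfunction $e$ has $\Gamma_0e\neq0$. Otherwise $\Gamma_1e=0$ too, so $\tau e=0$, and $e$ extends by zero to an eigenfunction of $\Af$, which has none. Given an eigenfunction $e$ for $\lambda$, take $\varphi=\Gamma_0e$. By \eqref{green2}, $((D-\lambda)w,e)=-\|\varphi\|^2\ne0$. So $E_\lambda(D-\lambda)w$ is itself an eigenfunction, and the limit is not zero.

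(iii) Write $X\in[r]$ if $s_n(X)=O(n^{-r/2})$, where $[0]$ means bounded. These classes are stable under sums and adjoints, and $[r][r']\subset[r+r']$. We first show, by the piecewise polynomial method of Birman and Solomyak \cite{BS}, that for integers $k\ge0$
\begin{equation}\label{sv}
\bigl(\tau:H^{k+1}(\R^3)\to H^{1/2}(\Sigma)\bigr)\in[k],\qquad
\bigl(H^{1/2}(\Sigma)\hookrightarrow L^2(\Sigma)\bigr)\in[\tfrac12].
\end{equation}
For $0<d<1$, the $d$-neighbourhood of $\Sigma$ meets $O(d^{-2})$ cubes of a grid of side $d$. Suppose that on each of these cubes $f$ is orthogonal to the polynomials of degree at most $k$. This is $O(d^{-2})$ linear conditions. By the scaled Poincar\'e inequality, $g=(1-\operatorname{dist}(\cdot,\Sigma)/d)_+f$ satisfies $\|g\|+d\|\nabla g\|\le Cd^{k+1}\|f\|_{H^{k+1}}$. As $\tau g=\tau f$, the min--max principle gives the first claim. The second follows in the same way from the case $k=0$, the inequality $\|\tau g\|^2\le C\|g\|\|g\|_{H^1}$, and the surjectivity of $\tau$.

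Fix $\lambda\notin\R$, and let $R,R_0$ be as in Section~\ref{s:krein}. By \eqref{sv}, $\gamma=(\Gamma_1R_0^*)^*$ is in $[\frac12]$ as a map $\G\to L^2(\Omega)$. Hence $\gamma$ and $\gamma_A=\gamma(\vartheta-M)^{-1}$ are in $[1]$ as maps $\G^{1/2}\to L^2(\Omega)$. Let $S_k$ be the compression of $(\Af-\lambda)^{-k}$ to $L^2(\Omega)$. By \eqref{proj}, $RS_k=S_{k+1}-\gamma_A\Gamma S_{k+1}$. Iterating from $S_0=I$ gives
\[
\tau R^{k+1}=\tau S_{k+1}-\sum_{j=0}^k\tau R^j\gamma_A\,\Gamma S_{k+1-j}.
\]
By induction, $\tau R^{k+1}\in[k]$ as a map into $H^{1/2}(\Sigma)$. Indeed, the first term and the term $j=0$ are in $[k]$ by \eqref{sv}, and each other term is in $[j-1][1][k-j]$. As a map into $L^2(\Sigma)$, $\tau R^{k+1}$ is therefore in $[k+\frac12]$. The same proof applies to $R_0$ and $R_0^*$, so $R_0^j\gamma=(\Gamma_1(R_0^*)^{j+1})^*\in[j+\frac12]$ on $\G$. Since $R-R_0=\gamma\Gamma_0R$,
\[
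R^l-R_0^l=\sum_{j=0}^{l-1}(R_0^j\gamma)(\Gamma_0R^{l-j})\in[l].
\]

Finally, $\gamma(z)-\gamma(\lambda)=(z-\lambda)(T-z)^{-1}\gamma(\lambda)$ by \eqref{proj}. Hence $\gamma^{(j)}=j!\,R_0^j\gamma$ and $M'=\Gamma_1R_0\gamma$, and Theorem~\ref{main}(b) gives $(\vartheta-M)^{-1}M'=\Gamma_0R\gamma$. Half the second derivative of this operator is $\sum_{j=0}^2(\Gamma_0R^{3-j})(R_0^j\gamma)$. The trace formula follows by cyclicity of the trace.
\end{proof}

\begin{proposition}\label{sharp}
There are a bounded smooth domain and a real $\vartheta\in C^{0,1/2}(\Sigma)$, with $|\vartheta|\ne1$ everywhere, such that $A_\vartheta$ is not self-adjoint.
\end{proposition}

\begin{proof}
The Weierstrass function $w(s)=\sum_{k\ge1}2^{-k/2}\cos(2^ks)$ is $\frac12$-H\"older, and $|w|<3$. Choose a Schwartz function $\psi$ such that $\int e^{i\xi t}\psi(t)\,dt$ equals $1$ at $\xi=1$ and vanishes for $\xi\notin(\frac12,2)$. The functions $\psi_k(t)=2^{3k/2}t\,\psi(2^kt)$ tend weakly to $0$ in $L^2(\R)$, whereas
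\[
\int_\R\frac{w(s+t)-w(s)}{t}\,\psi_k(t)\,dt=\tfrac12e^{i2^ks}.
\]
So for every $s$, this difference quotient fails to be square integrable near $t=0$.

Let $\Sigma$ contain the flat square $\Sigma_0=(0,1)^2\times\{0\}$. Put $\kappa(x)=5+w(x_1)$ and $\vartheta=(1+\kappa)/(1-\kappa)$, so that the boundary condition is \eqref{bc}. If $(u,v)\in\dom A_\vartheta$, then $u$ and $wu$ lie in $H^{1/2}(\Sigma_0)$. Hence they lie in $H^{1/2}(0,1)$ on almost every line $x_2=\mathrm{const}$. On such a line, the identity
\[
(w(s)-w(s'))u(s)=(wu)(s)-(wu)(s')-w(s')\bigl(u(s)-u(s')\bigr)
\]
gives
\[
\int_0^1|u(s)|^2\int_0^1\frac{|w(s)-w(s')|^2}{|s-s'|^2}\,ds'\,ds<\infty .
\]
The inner integral is always infinite, so $u=v=0$ on $\Sigma_0$. By \eqref{green}, any smooth function with nonzero trace supported in $\Sigma_0$ lies in $\dom A_\vartheta^*\setminus\dom A_\vartheta$.
\end{proof}

\begin{thebibliography}{99}

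\bibitem{ALTR} N. Arrizabalaga, L. Le Treust, N. Raymond, \emph{On the MIT bag model: self-adjointness and non-relativistic limit}, arXiv:1607.02603.

\bibitem{AMV} N. Arrizabalaga, A. Mas, L. Vega, \emph{Shell interactions for Dirac operators}, J. Math. Pures Appl. 102 (2014), 617--639.

\bibitem{BB} C. B\"ar, W. Ballmann, \emph{Guide to boundary value problems for Dirac-type operators}, arXiv:1307.3021.

\bibitem{BHM} J. Behrndt, M. Holzmann, A. Mas, \emph{Self-adjoint Dirac operators on domains in $\R^3$}, Ann. Henri Poincar\'e 21 (2020), 2681--2735. Statement numbers refer to arXiv:1910.11711.

\bibitem{BHSS} J. Behrndt, M. Holzmann, C. Stelzer, G. Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, arXiv:2211.05191.

\bibitem{Ben} B. Benhellal, \emph{Spectral analysis of Dirac operators with delta interactions supported on the boundaries of rough domains}, arXiv:2104.09956.

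\bibitem{BKMP} B. Benhellal, N. K\"orner, D. Machado, K. Pankrashkin, \emph{MIT bag model and infinite mass limit in non-smooth domains}, arXiv:2609.08791.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.

\bibitem{DP} J. Duran, K. Pankrashkin, \emph{Congruence of Dirac operators with applications to generalized MIT bag models}, arXiv:2607.26675.

\bibitem{GUV} N. Gro\ss e, A. Uribe, H. Van Den Bosch, \emph{Local boundary conditions for Dirac-type operators}, arXiv:2412.17396.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{OV} T. Ourmi\`eres-Bonafos, L. Vega, \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions}, Publ. Mat. 62 (2018), 397--437.

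\bibitem{P} K. Pankrashkin, \emph{MIT bag in non-smooth convex domains}, arXiv:2509.20958.

\bibitem{PV} F. Pizzichillo, H. Van Den Bosch, \emph{Self-adjointness of two dimensional Dirac operators on corner domains}, arXiv:1902.05010.

\bibitem{R} V. S. Rabinovich, \emph{Boundary problems for three-dimensional Dirac operators and generalized MIT bag models for unbounded domains}, arXiv:2010.12735.

\bibitem{Y} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, American Mathematical Society, 2010.

\end{thebibliography}

\end{document}
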